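\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rg}[1]{\mathsf{#1}}

\title{Irrational and Undecidable Thresholds Beyond the Kohayakawa--Kreuter Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is Ramsey for $(H_1,H_2)$ if its edges cannot be partitioned into an $H_1$-free graph and an $H_2$-free graph.
The Kohayakawa--Kreuter Conjecture, now proven both for graphs and for finite families, gives the threshold for the random graph $G(n,p)$ to be Ramsey when $H_1$ and $H_2$ contain cycles.
That threshold is a power of $n$ with an explicit rational exponent.

We prove that no such formula covers all pairs of graphs.
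For every star forest $S$ other than a matching, there is a bipartite graph $H$ such that the threshold for $(H,S)$ is $n^{-\theta}$ with $\theta$ irrational.
Up to a rational M\"obius transformation, $\theta$ can be any polynomial-time computable real number.
It is also undecidable, given $H$ and a rational $q$, whether $G(n,n^{-q})$ is a.a.s.\ Ramsey for $(H,S)$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $v(G)$ and $e(G)$ count the vertices and edges of $G$.
As in \cite{Yancey}, we call $G$ $(a,b)$-sparse when $e(J)\leq av(J)+b$ holds for all of its nonempty subgraphs $J$.
We call $G$ Ramsey for $(H_1,H_2)$ when each partition $E(G)=E(G_1)\cup E(G_2)$ has a copy of $H_1$ in $G_1$ or a copy of $H_2$ in $G_2$.
This paper concerns two related questions.
For which $m$ is there an $(m,0)$-sparse Ramsey graph?
For which $p$ is the binomial random graph $G(n,p)$ asymptotically almost surely (a.a.s.) Ramsey?

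When $H_1$ and $H_2$ both contain a cycle, the second question has a complete answer.
The threshold is $n^{-1/m_2(H_1,H_2)}$, where $m_2(H_1,H_2)$ is a rational number that is read off from the subgraphs of $H_1$ and $H_2$.
This was the Kohayakawa--Kreuter Conjecture \cite{KK}.
Its proof was completed by Christoph, Martinsson, Steiner, and Wigderson \cite{CMSW}, and the version for families was completed by Yancey \cite{Yancey}.
Both papers work by partitioning sparse graphs.
In particular, Yancey shows that for $m>1$ one can delete a forest from any $(m,0)$-sparse graph and leave an $(m,1-2m)$-sparse graph.

These results leave out the pairs that include a forest, which are usually set aside as sporadic or pathological \cite{KSW,CMSW,Yancey}.
For $H_1=H_2$ the exceptions do form a short list, and all of their thresholds are known \cite{RR,FK}.
One might therefore expect a few more cases to finish the problem for every pair of graphs.
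Our main result shows that this is impossible, even when $H_2$ is the path with two edges.

A real number $\alpha$ is \emph{polynomial-time computable} if some program, given $k$, finds an integer within distance $1$ of $2^k\alpha$ in time polynomial in $k$.
Examples include $\pi$ and all real algebraic numbers.

\begin{theorem}\label{main}
Let $S$ be a star forest with maximum degree at least two, and let $\alpha$ be polynomial-time computable.
There are a connected bipartite graph $H$ and positive rationals $a,b$ such that the number
$$\theta=\frac13+\frac1{a\alpha+b}$$
has the following properties.
\begin{enumerate}
\item[(A)] There is an $(m,0)$-sparse graph that is Ramsey for $(H,S)$ if and only if $m>1/\theta$.
\item[(B)] There are constants $c,C>0$ such that
$$\lim_{n\to\infty}\Pr\big(G(n,p)\text{ is Ramsey for }(H,S)\big)=
\begin{cases}0&\text{if }p\leq cn^{-\theta},\\ 1&\text{if }p\geq Cn^{-\theta}.\end{cases}$$
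\end{enumerate}
Moreover, $H,a,b$ can be computed from $S$, a program for $\alpha$, and a polynomial bound on its running time.
\end{theorem}

Since $\mathbb{Q}(\theta)=\mathbb{Q}(\alpha)$, we immediately obtain the following.

\begin{corollary}
The exponent of the Ramsey threshold of a pair of graphs can be an algebraic number of any degree, and it can be transcendental.
\end{corollary}

The last sentence of Theorem \ref{main} also rules out an algorithmic answer.

\begin{corollary}\label{undecidable}
Fix $S$ as in Theorem \ref{main}.
No algorithm decides, given a graph $H$ and a rational $q$, whether $G(n,n^{-q})$ is a.a.s.\ Ramsey for $(H,S)$.
No algorithm decides, given an $H$ for which $(H,S)$ has a threshold of the form $n^{-\theta}$, whether $\theta$ is rational.
\end{corollary}
\begin{proof}
Given a Turing machine, let $\alpha=2^{-t}\sqrt2$ if it accepts the empty input at step $t$, let $\alpha=-2^{-t}\sqrt2$ if it rejects at step $t$, and let $\alpha=0$ if it never halts.
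Simulating $k+1$ steps is enough to approximate $2^k\alpha$, so we can write down a polynomial-time program for $\alpha$.
Compute $H,a,b$ from Theorem \ref{main}, and let $q=1/3+1/b$.
If the machine rejects, then $\theta>q$ and $G(n,n^{-q})$ is a.a.s.\ Ramsey.
If it accepts, then $\theta<q$ and $G(n,n^{-q})$ is a.a.s.\ not Ramsey.
The first claim follows because no algorithm separates accepting machines from rejecting ones.
For the second, $\theta$ is rational exactly when the machine never halts.
\end{proof}

Here is an informal outline of the proof for $S=K_{1,2}$.
In this case the question is whether deleting a matching can destroy every copy of $H$.
\begin{enumerate}
\item We build a graph, called a cell, that is so rare in $G(n,p)$ that its copies are essentially disjoint.
It contains two subgraphs, ``on'' and ``off.''
A matching can destroy either of them, but not both.
\item The graph $H$ links several on-cells to one off-cell.
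Avoiding $H$ is then an implication: if certain cells are on, then one more cell must be on.
Some exceptional cells are always on, and chains of implications grow from them.
\item A chain of implications is the run of a machine.
Its $i$th step multiplies the expected number of chains by about $n^{(\beta-\kappa_i)/T}$, where $\beta$ and $T$ are determined by $p$, and the integer $\kappa_i$ is chosen by the machine.
The threshold is the point at which $\beta$ equals the average of the $\kappa_i$, and the machine makes this average an affine function of $\alpha$.
\end{enumerate}

Two difficulties remain.
First, a single graph $H$ supplies only one implication, whereas a machine has many instructions.
Lemma \ref{rule lemma} shows that one implication is enough.
Second, the random graph is under no obligation to assemble the cells in the way that we intend.
We deal with this by keeping the sums of the numbers $\beta-\kappa_i$ bounded from above.
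Every chain is then close to being too dense to appear, and any unintended connection makes it too dense.
This is Lemma \ref{rigidity}.

Section \ref{sec: history} reviews earlier work.
The machine is built in Section \ref{sec: rule} and the graph $H$ in Section \ref{sec: H}.
Section \ref{sec: small} finds partitions below the threshold.
Section \ref{sec: large} finds Ramsey subgraphs above it and completes the proof of Theorem \ref{main}.

\subsection{Kohayakawa--Kreuter Conjecture}\label{sec: history}

Write $m_2(H)$ for the maximum of $(e(J)-1)/(v(J)-2)$ over subgraphs $J$ of $H$ with at least three vertices.
R\"odl and Ruci\'nski \cite{RR} showed that $n^{-1/m_2(H)}$ is the threshold for $(H,H)$ when $H$ has a cycle.
They also treated forests, up to one case that was found by Friedgut and Krivelevich \cite{FK}.
For $m_2(H_1)\geq m_2(H_2)$, Kohayakawa and Kreuter \cite{KK} proposed the parameter
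$$m_2(H_1,H_2)=\max\left\{\frac{e(J)}{v(J)-2+1/m_2(H_2)}: J\subseteq H_1,\ v(J)\geq2\right\}.$$
The hypothesis that neither graph is a forest was added by Kohayakawa, Schacht, and Sp\"ohel \cite{KSS}.
Mousset, Nenadov, and Samotij \cite{MNS} proved the upper bound on the threshold, and Kuperwasser and Samotij \cite{KS} settled the case $m_2(H_1)=m_2(H_2)$.
Bowtell, Hancock, and Hyde \cite{BHH} and Kuperwasser, Samotij, and Wigderson \cite{KSW} reduced the lower bound to the partition problems that were then solved in \cite{CMSW,Yancey}.

It is easy to see that the formula can fail for a star.
The graph $K_{2,N}$ is Ramsey for $(K_{2,N-2},K_{1,2})$, and for $N>4$ its density $2N/(N+2)$ is less than $2(N-2)/(N-1)\leq m_2(K_{2,N-2},K_{1,2})$.
Our gadgets rest on the same observation: a few vertices with many common neighbors are cheap to protect against deletions.
Related uses of it appear in the work of M\"utze and Peter \cite{MP} on the least density of a Ramsey graph, and in the work of Kohayakawa, Konstadinidis, and Mota \cite{KKM} on anti-Ramsey thresholds.
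For hypergraphs, Gugelmann, Nenadov, Person, \v{S}kori\'c, Steger, and Thomas \cite{GNPSST} found Ramsey thresholds of a new type, again with rational exponents.
Conlon \cite{Conlon} has remarked that a full solution for hypergraphs may be impossible.
Corollary \ref{undecidable} shows that such an obstruction is already present for pairs of graphs.

Two ideas come from logic.
Computation inside sparse random graphs goes back to Shelah and Spencer \cite{SS}; see \cite{Spencer}, and see \cite{Shelah} for inductive definitions at irrational exponents.
In that work one may design a logical sentence, whereas we may choose only the graph $H$.
That one recursive rule can imitate a whole program is known from the work of Gottlob and Papadimitriou \cite{GP} on Datalog, and a single pattern with two-state vertices is studied in that setting by Kikot, Kurucz, Podolskii, and Zakharyaschev \cite{KKPZ}.
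We use no theorems from these papers.
As in \cite{Yancey}, we keep track of sparsity with a potential function.

\section{Computing Via a Single Rule}\label{sec: rule}

A \emph{stack machine} has finitely many stacks, symbols, and states, and it starts with empty stacks.
Each state has a nonnegative integer weight and one instruction.
The instruction either pushes a given symbol onto a given stack and names the next state, or pops a given stack and chooses the next state according to the symbol.

\begin{lemma}\label{stack lemma}
Let $\alpha\in[5,7]$ be polynomial-time computable.
There are a positive integer $P$ and a stack machine that runs forever, never pops an empty stack, and whose first $t$ instructions have total weight $\alpha t/P+O(1)$.
\end{lemma}
\begin{proof}
In time polynomial in $\log t$ we can compute an integer $A(t)$ with $|A(t)-\alpha t|\leq1$, where $A(0)=0$.
We define a sequence of integers in rounds $k=0,1,2,\ldots$.
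Round $k$ consists of $2^k$ pieces, each of length $2^k$.
Every piece is a copy of the word $(A(i)-A(i-1))_{1\leq i\leq2^k}$, except that its last term is changed.
If the piece ends at position $t$ of the whole sequence, then that term is chosen to make the first $t$ terms sum to $A(t)$.
Every partial sum now has the form $A(t)+A(i)$, where $t+i$ is its length, and so it is within $2$ of $\alpha(t+i)$.
In particular, all terms lie in $\{1,\ldots,11\}$.

A multitape Turing machine can write round $k$ on a tape in time $O(4^k+2^kk^{O(1)})=O(4^k)$.
It computes the word once, copies it $2^k$ times, and makes $2^k$ corrections.
Hence such a machine can emit the terms at equally spaced times.
It reads round $k$ from one tape, and it uses the steps between outputs to prepare round $k+1$ on another.
Replace each tape by two stacks with bottom markers, and pad the program so that one term is emitted every $P$ instructions.
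An emitting instruction has the emitted term as its weight, and all others have weight zero.
\end{proof}

We next describe the kind of machine that one graph can enforce.
A \emph{rule} consists of the following.
\begin{itemize}
\item A finite set $V$ of \emph{roles}, including two special roles $x$ and $z$.
The roles in $R=V\setminus\{x,z\}$ are \emph{registers}, and $|R|\geq2$.
\item A set of \emph{tests} $(u,\lambda,v)\in R\times V\times V$ with $u\neq v$.
There is at most one test for each pair $(u,\lambda)$, and some test has $v=z$.
\item Distinct injections $\varphi_0,\ldots,\varphi_{M-1}:R\to V$, called \emph{moves}, with positive integer \emph{costs} $\kappa_0,\ldots,\kappa_{M-1}$.
\end{itemize}

A rule acts on abstract objects called cells.
A cell $w$ may have a pointer $w[\lambda]$ to another cell for each $\lambda\in V$.
A \emph{run} with moves $j_1,j_2,\ldots$ is a finite or infinite sequence of injections $f_0,f_1,\ldots$ from $V$ to cells, formed as follows.
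The cells of $f_0(V)$ have the pointer $f_0(u)[\lambda]=f_0(v)$ for each test $(u,\lambda,v)$, and no other pointers.
Step $i\geq1$ creates a new cell $y_i$ with $y_i[\lambda]=f_{i-1}(\lambda)$ for all $\lambda\in V$.
We then require
\begin{equation}\label{run}
f_i(x)=y_i,\qquad f_i(r)=f_{i-1}(\varphi_{j_i}(r)),\qquad f_i(u)[\lambda]=f_i(v)
\end{equation}
for all registers $r$ and all tests $(u,\lambda,v)$.
A move is \emph{legal} if an injection $f_i$ satisfying (\ref{run}) exists.
In that case $f_i$ is unique, since one of the tests determines $f_i(z)$.

\begin{lemma}\label{rule lemma}
Let $\alpha$ be polynomial-time computable.
There are a rule, a positive integer $W$, and a number $\beta=a'\alpha+b'\geq1$ with $a',b'$ rational and $a'>0$, such that
\begin{enumerate}
\item[(i)] in every run, every interval $I$ of steps satisfies $\sum_{i\in I}(\beta-\kappa_{j_i})\leq W$, and
\item[(ii)] in some infinite run, every interval $I$ of steps satisfies $\sum_{i\in I}(\beta-\kappa_{j_i})\geq -W$.
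\end{enumerate}
\end{lemma}
\begin{proof}
After adding an integer to $\alpha$, we may take the stack machine of Lemma \ref{stack lemma}.
We simulate each instruction by four transitions between \emph{control states}.
A control state records the state of the machine, how many of the four transitions have been made, and the symbol being popped, if there is one.
Let $q_0$ be the starting control state.

The registers are
\begin{itemize}
\item the register $\rg{prev}$;
\item the control registers $\rg{mark}$, $\rg{guard}$, and $\rg{state}_q$ for each control state $q$;
\item the data registers $\rg{next}$, $\rg{sym}$, $\rg{node}$, $\rg{read}$, together with $\rg{top}_k$ for each stack $k$ and $\rg{const}_\gamma$ for each symbol $\gamma$.
\end{itemize}
There are three tests:
$$(\rg{prev},\rg{mark},\rg{guard}),\qquad(\rg{node},\rg{sym},\rg{read}),\qquad(\rg{node},\rg{next},z).$$

One move is the \emph{restart}.
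It exchanges $\rg{mark}$ with $\rg{state}_{q_0}$ and fixes all other registers, so it is always legal.
Each transition $q\to q'$ gives a further move $\varphi$.
It has $\varphi(\rg{prev})=x$, and it permutes the control registers in any way such that $\varphi(\rg{guard})=\rg{state}_q$ and $\varphi(\rg{state}_{q'})=\rg{mark}$.
On the data registers it is the identity except as shown below.
A pop has one sequence of four transitions for each symbol $\gamma$.
\begin{center}
\begin{tabular}{c|l|l}
 & push $\gamma$ onto stack $k$ & pop $\gamma$ from stack $k$\\ \hline
1 & $\rg{next}\leftrightarrow\rg{top}_k$, $\rg{sym}\leftrightarrow\rg{const}_\gamma$ & $\rg{node}\leftrightarrow\rg{top}_k$, $\rg{read}\leftrightarrow\rg{const}_\gamma$\\
2 & $\rg{next}\leftrightarrow\rg{top}_k$, $\rg{sym}\leftrightarrow\rg{const}_\gamma$ & $\varphi(\rg{node})=\rg{top}_k$, $\varphi(\rg{top}_k)=z$,\\
 & & $\rg{read}\leftrightarrow\rg{const}_\gamma$\\
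3 & no change & no change\\
4 & $\varphi(\rg{top}_k)=\rg{prev}$ & no change
\end{tabular}
\end{center}
These maps are injective, and they are distinct because $\varphi$ determines $q$ and $q'$.

As $f_0(x)$ has no pointers, the first test forces the first move to be a restart.
For $i\geq1$ we have $f_i(x)[\rg{mark}]=f_{i-1}(\rg{mark})=f_i(\rg{state}_q)$ for exactly one $q$.
This $q$ is $q_0$ after a restart, and otherwise it is the end of the last transition.
The next transition passes the first test if and only if it begins at $q$.

We claim that from any restart until the next one, the legal transitions follow the computation of the stack machine from its beginning.
Call the cell held by a role just after the restart its \emph{home cell}.
Between instructions we maintain the following.
\begin{itemize}
\item The role $z$ and the data registers other than the $\rg{top}_k$ hold their home cells.
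\item Following $\rg{next}$-pointers from the cell in $\rg{top}_k$ to the home cell of $\rg{top}_k$ gives a list.
The $\rg{sym}$-pointers of the cells before the last one spell stack $k$, where $\gamma$ is represented by the home cell of $\rg{const}_\gamma$.
\item The lists are disjoint, and only their first cells are held by roles.
\end{itemize}
During a push the last two tests are undisturbed.
The cell created by its second move points to the old top and to the symbol $\gamma$.
The third move takes this cell from $x$ to $\rg{prev}$, and the fourth takes it to $\rg{top}_k$ and releases the old top.
During a pop, the first move passes the second test only for the correct $\gamma$.
It places the second cell of the list in $z$, which preserves injectivity.
The second move takes that cell to $\rg{top}_k$ and restores $\rg{node}$, $\rg{read}$, $\rg{const}_\gamma$, and $z$.
This also preserves injectivity, as the home cell of $z$ never enters a register.
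This proves the claim.

Give each transition the cost $1$ plus the weight of its instruction, and let $\beta=1+\alpha/P$.
For some integer $K_0$, the first $t$ transitions after a restart have total cost within $K_0$ of $\beta t$.
Give the restart an integer cost $\kappa\geq\beta+K_0$, and let $W=2K_0+\kappa$.
To prove (i), cut $I$ just before each restart.
A part that begins with a restart contributes at most $0$, and the one other part contributes at most $2K_0$.
For (ii), take the run that restarts only once.
\end{proof}

\section{Constructing $H$}\label{sec: H}

From now on, fix the rule and the numbers $\beta,W$ of Lemma \ref{rule lemma}, and let $s=\Delta(S)-1\geq1$, where $\Delta$ denotes maximum degree.

A \emph{system} is a finite set of \emph{hubs} together with a nonnegative integer \emph{multiplicity} for each triple of hubs.
We identify a system with a bipartite graph.
A triple of multiplicity $k$ receives $k$ new vertices, called its \emph{pages}, each adjacent to exactly those three hubs.
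For a large real number $T$, to be chosen below, set
$$\theta=\frac{T+1}{3T},\qquad \rho(J)=Tv(J)-\frac{T+1}{3}\,e(J).$$
We call $\rho(J)$ the potential of the graph $J$.
A graph is $(1/\theta,0)$-sparse exactly when all of its subgraphs have nonnegative potential.
The expected number of copies of $J$ in $G(n,cn^{-\theta})$ is at most $c^{e(J)}n^{\rho(J)/T}$.
A page with its three edges contributes $-1$, so the potential of a system is $T$ times its number of hubs, minus its number of pages.

We will choose a large integer $\sigma$, and then a much larger integer $T_0$.
We write $O(1)$ for a quantity bounded in terms of the rule, $\beta$, $W$, and $s$.
We write $O_\sigma(1)$ if the bound may also depend on $\sigma$.
Neither bound depends on $T_0$.

\textbf{Labels.}
The set of \emph{labels} is $\Lambda=V\cup(\{0,\ldots,M-1\}\times R)$.
It is divided into $M+1$ \emph{groups}: the set $V$, and the \emph{move groups} $\{j\}\times R$.
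Define $\tau:\Lambda\to V$ by $\tau(v)=v$ and $\tau(j,r)=\varphi_j(r)$.
Fix a register $r_0$, and let
$$\mu=(|V|+3)\sigma,\qquad
\mu_\lambda=\begin{cases}\mu-\kappa_j&\text{if }\lambda=(j,r_0),\\ \mu&\text{otherwise,}\end{cases}
\qquad \ell=\sum_{\lambda\in\Lambda}\mu_\lambda.$$
Let $e_0$ be $|R|$ plus the number of tests, and let
$$B=s(|\Lambda|+|V|)+1,\qquad W_1=3s(|\Lambda|+e_0)+BW+1.$$

\textbf{Cells and anchors.}
We use two connected $3$-uniform hypergraphs, whose triples we call \emph{books}.
Each book $e$ has a weight $\omega_e$.

A \emph{cell} has two special hubs, the \emph{in-port} and the \emph{out-port}.
It has $\ell-\sigma$ \emph{on-books}, each made of the in-port and two private hubs, with weight $2+\frac1{2(\ell-\sigma)}$.
It has $2\sigma$ \emph{off-books}, each made of both ports and one private hub, with weight $1+\frac{3}{4\sigma}$.
Thus a cell has $2\ell+2$ hubs.

An \emph{anchor} has a hub $o$, a hub $b_\Gamma$ for each group $\Gamma$, and a hub $a_\lambda$ for each label $\lambda$.
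Choose positive rationals $\xi_\lambda$ that are distinct within each group and sum to $1$ on each group, such that $\xi_{(j,r)}$ depends only on $r$.
For each $\lambda\in\Gamma$ there is a book $\{o,b_\Gamma,a_\lambda\}$ of weight $1+\xi_\lambda(1+\frac1{M+1})$.

In both hypergraphs, the weights arise by letting each hub divide one unit among the books that contain it, with every share positive.
So the weights sum to the number of hubs.
By connectivity there is a $\delta>0$, independent of $T_0$, such that each nonempty proper set $U$ of hubs satisfies
\begin{equation}\label{balanced}
\sum_{e\subseteq U}\omega_e\leq|U|-\delta.
\end{equation}

A cell has exactly two hubs that lie in several books, and an anchor has more, so the two are not isomorphic.
Automorphisms of a cell fix both ports and preserve the two kinds of books.
Since $|V|\neq|R|$, the weight-preserving automorphisms of an anchor are the permutations $\pi$ of the move groups.
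These act on labels by $\pi(v)=v$ for $v\in V$ and $\pi(j,r)=(\pi(j),r)$.

\textbf{Multiplicities.}
Let $T_0$ be a multiple of the denominators of all weights, and set
\begin{equation}\label{def T}
T=T_0+\frac{\ell+\beta}{2\ell+2},
\end{equation}
so that $T_0<T<T_0+1$.
Let $N_e=\omega_eT_0$ for every book $e$, except that for the book containing $a_x$ we subtract $e_0\mu-|V|\sigma+W_1$.
The \emph{standard anchor} has multiplicities $N_e$, and the \emph{reinforced anchor} has multiplicities $N_e+3s$.
The potential of the standard anchor is
\begin{equation}\label{anchor potential}
e_0\mu-|V|\sigma+W_1+\zeta,\qquad\text{where }0\leq\zeta=O(1).
\end{equation}
On a cell we use six systems.
\begin{center}
\begin{tabular}{l|c|c|c}
 & on-books & off-books & potential\\ \hline
base cell & $N_e-3s$ & $N_e-3s$ & $O_\sigma(1)$\\
on-cell & $N_e-3s+1$ & $N_e-3s$ & $O_\sigma(1)$\\
off-cell & $N_e-3s$ & $N_e-3s+1$ & $O_\sigma(1)$\\
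standard cell & $N_e$ & $N_e$ & $\ell+\beta$\\
standard seed & $N_e+1$ & $N_e$ & $\sigma+\beta$\\
standard terminal & $N_e$ & $N_e+1$ & $\ell+\beta-2\sigma$
\end{tabular}
\end{center}

\begin{lemma}\label{subgraph lemma}
Let $Z$ be one of these eight systems, and let $J$ be a subgraph with at least one vertex.
Call a page \emph{whole} if its three edges are in $J$.
If $J$ misses a hub of $Z$, then $\rho(J)\geq\min\{\delta/2,1/4\}T_0$.
Otherwise $\rho(J)-\rho(Z)$ is at least the number of pages of $Z$ that are not whole.
In particular, if $J\neq Z$, then $\rho(J)>\rho(Z)$.
\end{lemma}
\begin{proof}
A whole page contributes $-1$ to $\rho(J)$, and any other page in $J$ contributes at least $(T-2)/3$.
This settles the cases in which $J$ has all of the hubs or none of them.
In the remaining case (\ref{balanced}) gives $\rho(J)\geq\delta T_0-O_\sigma(1)$.
The last claim follows from $\rho(Z)=O_\sigma(1)$.
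\end{proof}

\textbf{The graph $H$.}
Given an anchor and two cells $u,v$, the \emph{arc} $(u,\lambda,v)$ is the triple formed by the out-port of $u$, the hub $a_\lambda$, and the in-port of $v$.
The graph $H$ is the following system.
Take a standard anchor, an on-cell for each role $v\in V$, and an off-cell $y$, all disjoint.
Then add two kinds of arcs.
\begin{itemize}
\item The $e_0$ \emph{premise arcs} have multiplicity $\mu$.
They are the tests $(u,\lambda,v)$ and the arcs $(x,(0,r),r)$ for $r\in R$.
\item The \emph{link arcs} are $(y,\lambda,\tau(\lambda))$ for $\lambda\in\Lambda$, with multiplicity $\mu_\lambda-s$.
\end{itemize}
Every role can be reached from $x$ along premise arcs, and $H$ is connected and bipartite.
Informally, the link arcs of $y$ list the outcome of every move, while the premise arcs at $x$ read only one outcome.
The symmetry of the anchor lets the next copy of $H$ choose which one to read.

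\section{Small $p$}\label{sec: small}

Call a graph $G$ \emph{locally sparse} if each subgraph with at most $5v(H)$ vertices has nonnegative potential.
Until Theorem \ref{zero statement}, let $G$ be locally sparse.
A \emph{block} is a copy in $G$ of the base cell or of the standard anchor.
A \emph{hub of $G$} is a hub of some block.

\begin{lemma}\label{blocks}
Two blocks with a common vertex have the same hubs, books, and weights.
No two hubs of $G$ are adjacent, and no vertex is adjacent to four hubs.
\end{lemma}
\begin{proof}
If blocks $Z,Z'$ meet, then
$$\rho(Z\cap Z')=\rho(Z)+\rho(Z')-\rho(Z\cup Z')\leq O_\sigma(1).$$
By Lemma \ref{subgraph lemma}, the intersection contains every hub of $Z$, and it contains $\omega_eT_0-O_\sigma(1)$ whole pages of each book $e$ of $Z$.
So the hubs of $Z$ have degree more than three in $Z'$, which makes them hubs of $Z'$.
It follows that $e$ is a book of $Z'$, and since $T_0$ is large, its weight there is at least $\omega_e$.
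Symmetry gives the first claim.

Any four or fewer hubs therefore lie in a union $Z$ of at most four disjoint blocks, and $\rho(Z)=O_\sigma(1)$.
An edge of $G$ outside $Z$ with both ends in $Z$ would lower the potential by $(T+1)/3$.
A vertex outside $Z$ with four neighbors in $Z$ would lower it by $(T+4)/3$.
Local sparsity excludes both, and this gives the other two claims.
\end{proof}

So the hubs of $G$ are partitioned into cells and anchors.
For a triple $e$ of hubs, let $d(e)$ be its number of common neighbors, which we call its pages.
By Lemma \ref{blocks}, pages are not hubs, and different triples have different pages.
Hence any system on hubs of $G$ whose multiplicities are at most $d$ is a subgraph of $G$.

A cell of $G$ is \emph{full} if $d(e)\geq N_e$ for all of its books.
A full cell is a \emph{seed} if this inequality is strict for all on-books, and it is \emph{terminal} if it is strict for all off-books.

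A \emph{placement} $g$ consists of a weight-preserving isomorphism from the anchor of $H$ to an anchor of $G$, and an injection from $V\cup\{y\}$ to the cells of $G$.
We require that the images of the premise arcs have $d\geq\mu$, and that the image of the link arc with label $\lambda$ has $d\geq\mu_\lambda-s$.
The placement is \emph{strong} if each link arc has $d\geq\mu_\lambda$.
By Lemma \ref{blocks}, every copy of $H$ gives a placement.

We now identify the cells that are forced to be on.
Initially the seeds are \emph{active}.
A placement $g$ is \emph{live} if all cells of $g(V)$ are active.
As long as some strong live placement $g$ has $g(y)$ full and inactive, choose one such $g$ and make $g(y)$ active.
We call this cell \emph{derived}, and we call $g$ its \emph{witness}.
Unless we say otherwise, ``active'' and ``live'' refer to the end of this process.

A placement $g$ is \emph{initial} if all cells of $g(V)$ are seeds.
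A live placement $g$ is \emph{regular} if there is a \emph{chain} of placements $g_0,\ldots,g_t=g$ with $t\geq0$, all on one anchor, such that
\begin{itemize}
\item $g_0$ is initial, and $g_{i-1}$ is the witness of $y_i=g_i(x)$ for $1\leq i\leq t$,
\item the restrictions of the $g_i$ to $V$ form a run, with moves $j_1,\ldots,j_t$, and
\item $g_i$ sends the group $\{0\}\times R$ to the place where $g_{i-1}$ sends $\{j_i\}\times R$.
\end{itemize}
By (\ref{run}), every premise arc of $g_i$ is a premise arc of $g_0$ or a link arc of an earlier placement in the chain.
In particular, the link arc of $g_{i-1}$ with label $(j_i,r_0)$ is a premise arc of $g_i$.
It therefore has $\kappa_{j_i}$ more pages than a strong placement requires.
This is how the cost of a move is paid.

Given at most $|V|$ regular placements, their \emph{diagram} is the following subgraph of $G$.
For each of the chains, take its anchor as a standard anchor, the cells of $g_0(V)$ as standard seeds, and $y_1,\ldots,y_t$ as standard cells.
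Include the premise arcs of all placements in the chains with multiplicity $\mu$.
For each chain, include the remaining link arcs of $g_0,\ldots,g_{t-1}$ with multiplicities $\mu_\lambda$.

\begin{remark}\label{adding}
Let $g$ be live, and let $Z$ be a system of anchors, cells, and arcs of $G$ that includes the derived cells of $g(V)$.
Add to $Z$ whichever of the following it lacks: the anchor of $g$ as a standard anchor, the seeds of $g(V)$ as standard seeds, and the premise arcs of $g$ with multiplicity $\mu$.
Suppose that $k$ seeds are added.
\begin{enumerate}
\item If the anchor is new, then the potential changes by $(k-|V|)\sigma+O(1)$.
\item If the anchor is old and some arc is new, then the change is at most $-3\sigma+O(1)$.
\item If no arc is new, then nothing is added.
\end{enumerate}
\end{remark}
\begin{proof}
In the first case all $e_0$ arcs are new, and we apply (\ref{anchor potential}).
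In the second case the change is at most $|V|(\sigma+\beta)-\mu$.
The third case holds because every role lies on a premise arc.
\end{proof}

\begin{lemma}\label{diagram lemma}
Every diagram has potential at most $O(1)$.
If two of its initial placements have the same anchor and different sets of premise arcs, then its potential is at most $-3\sigma+O(1)$.
\end{lemma}
\begin{proof}
First add the initial placements one at a time, using Remark \ref{adding}.
It remains to show that the derived cells, with the arcs that leave them, contribute at most $O(1)$.
The cell $y_i$ of a chain contributes at most $(\ell+\beta)-(\ell+\kappa_{j_i})=\beta-\kappa_{j_i}$.
A derived cell determines its witness, and hence the part of the chain before it.
So if we take the chains one at a time, then the new derived cells of each chain form an interval.
By Lemma \ref{rule lemma}(i), the total is at most $|V|W$.
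\end{proof}

An \emph{extension} of a diagram is obtained by adding at most one standard anchor, at most $|V|$ standard cells, seeds, or terminals, and at most $|V||\Lambda|+e_0$ arcs of multiplicity at most $\mu$.
We allow nothing to be added.
Let $\mathcal{F}$ be the family, up to isomorphism, of all extensions with potential at most $-1$ of diagrams in locally sparse graphs.

\begin{lemma}\label{count}
There is a constant $K$, depending only on $H$, such that at most $K^t$ members of $\mathcal{F}$ have exactly $t$ cells.
\end{lemma}
\begin{proof}
The initial placements of a diagram can overlap in boundedly many ways.
A chain of length at most $t$ is described by its length and by a move and a permutation of the move groups at each step.
Two chains share an initial interval of their derived cells and no other derived cells.
As there are at most $|V|$ chains, the number of diagrams with at most $t$ cells is at most exponential in $t$.
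The number of extensions of each is at most polynomial in $t$.
\end{proof}

\begin{lemma}\label{rigidity}
If $G$ contains no member of $\mathcal{F}$, then
\begin{enumerate}
\item[(a)] every live placement is regular,
\item[(b)] no active cell is terminal, and
\item[(c)] each full inactive cell equals $g(y)$ for at most one live placement $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\sigma$ is large, no extension contained in $G$ has potential at most $-\sigma+O(1)$.

(a) Among the counterexamples, let $g$ be one that becomes live first.
It is not initial.
The witnesses of the derived cells of $g(V)$ were live before $g$ was, so they are regular.
Take their diagram.
Add the derived cells of $g(V)$ that it lacks, as standard cells, together with the link arcs of their witnesses with multiplicities $\mu_\lambda$.
Call the result $Z$.
Each added cell with its arcs contributes $\beta$, so $\rho(Z)\leq O(1)$ by Lemma \ref{diagram lemma}.

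Apply Remark \ref{adding} to $g$ and $Z$.
Since $k<|V|$, either of the first two cases would give an extension with potential at most $-\sigma+O(1)$.
Therefore every premise arc of $g$ is an arc of $Z$.

An arc of $Z$ that leaves a derived cell is a link arc of the witness of that cell.
An arc of $Z$ that leaves a seed is a premise arc of an initial placement, and so it ends at a seed.
As every role is reachable from $x$ and $g$ is not initial, $g(x)$ is derived.
Let $g_0,\ldots,g_{t-1}$ be the chain of its witness, and put $y_t=g(x)$.
This cell became active after all earlier cells of the chain, so it is distinct from them.
The premise arcs of $g$ at $x$ are link arcs of $g_{t-1}$.
Hence $g$ has the same anchor, it sends $\{0\}\times R$ to the image under $g_{t-1}$ of some group $\{j\}\times R$, and $g(r)=g_{t-1}(\varphi_j(r))$ for all $r\in R$.

It remains to check each test $(u,\lambda,v)$.
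As $u$ is a register, $g(u)$ is a cell of the chain.
We know that $Z$ has an arc with label $\lambda$ from $g(u)$ to $g(v)$.
If $g(u)=y_i$, then this is a link arc of $g_{i-1}$, and so $g(v)=g_{i-1}(\lambda)=y_i[\lambda]$.
If $g(u)$ is a seed, then this is a premise arc of an initial placement on the same anchor.
By the second part of Lemma \ref{diagram lemma}, it is a premise arc of $g_0$.
Its label is in $V$, so it is the image of a test, and again $g(u)[\lambda]=g(v)$.
Thus $g$ extends the run, which contradicts the choice of $g$.

(b) A terminal seed would give a system on one cell with potential $\beta-\sigma<0$, which local sparsity forbids.
If a derived cell is terminal, then add it to the diagram of its witness, as a standard terminal with link arcs of multiplicities $\mu_\lambda$.
This extension has potential at most $-2\sigma+O(1)$.

(c) Let $g,g'$ be live, and suppose that $g(y)=g'(y)$ is full and inactive.
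Add this cell to the diagram of $g$ and $g'$ as a standard cell.
Also add the link arcs of both placements, each with multiplicity $\min_\lambda\mu_\lambda-s=\mu-O(1)$.
The cell has potential $|\Lambda|\mu+O(1)$.
So if more than $|\Lambda|$ arcs were added, then the extension would have potential at most $-\mu+O(1)$.
Therefore $g$ and $g'$ have the same set of link arcs.
The arcs with labels in $V$ show that they use the same anchor and agree on $V$.
Because the maps $\varphi_j$ are distinct, the other arcs show that they agree on the move groups.
\end{proof}

\begin{theorem}\label{zero statement}
Every $(1/\theta,0)$-sparse graph $G$ has a subgraph $F$ with $\Delta(F)\leq s$ such that $G-E(F)$ is $H$-free.
For some $c>0$, the same is a.a.s.\ true of $G(n,p)$ when $p\leq cn^{-\theta}$.
\end{theorem}
\begin{proof}
A $(1/\theta,0)$-sparse graph is locally sparse and contains no member of $\mathcal{F}$.
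With $c=1/(2K)$, both properties hold a.a.s.\ for $G(n,p)$.
Indeed, local sparsity excludes finitely many graphs of negative potential.
A member of $\mathcal{F}$ has $t\geq1$ cells and at least $t$ edges, so by Lemma \ref{count} the expected number of copies of members of $\mathcal{F}$ is at most
$$\sum_{t\geq1}(cK)^tn^{-1/T}=o(1).$$
So we may assume that the conclusions of Lemma \ref{rigidity} hold.

We say that a hub \emph{attacks} a triple containing it when we put into $F$ its edges to $s$ pages of that triple.
Hubs that attack the same triple use different pages.
We treat each cell of $G$ as follows.
\begin{enumerate}
\item If the cell is not full, then a book with $d(e)<N_e$ is attacked by all three of its hubs.
\item If the cell is active, then it is not terminal.
An off-book with $d(e)=N_e$ is attacked by all three of its hubs.
\item If the cell is full and inactive, then it is not a seed.
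An on-book with $d(e)=N_e$ is attacked by all three of its hubs, which leaves the out-port unused.
If the cell is $g(y)$ for a live placement $g$, then $g$ is unique, and it is not strong because the activation process has ended.
In that case the out-port attacks a link arc of $g$ with $d<\mu_\lambda$.
\end{enumerate}
Every hub attacks at most once and every page is used at most once, so $\Delta(F)\leq s$.

Suppose that $G-E(F)$ contains a copy of $H$, and let $g$ be its placement.
After the deletion, a cell of the first type carries no base cell, one of the second type carries no off-cell, and one of the third type carries no on-cell.
So the cells of $g(V)$ are active, and $g(y)$ is full and inactive.
But then $g$ is live, and one of its link arcs has fewer than $\mu_\lambda-s$ pages left.
This is a contradiction.
\end{proof}

\section{Large $p$}\label{sec: large}

Fix the infinite run $f_0,f_1,\ldots$ of Lemma \ref{rule lemma}(ii), with moves $j_1,j_2,\ldots$.
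Choose permutations $\pi_i$ of the move groups such that $\pi_0$ is the identity and $\pi_i(0)=\pi_{i-1}(j_i)$.
For $t\geq1$ we define a system $X_t$.

Its \emph{root} consists of a reinforced anchor, a standard seed for each cell of $f_0(V)$, and the $e_0$ premise arcs between these seeds, each with multiplicity $\mu+3s$.
A \emph{branch} consists of standard cells $y_1,\ldots,y_{t-1}$, a standard terminal $y_t$, and the arcs
$$\big(y_i,\ \pi_{i-1}(\lambda),\ f_{i-1}(\tau(\lambda))\big)\qquad(1\leq i\leq t,\ \lambda\in\Lambda).$$
Such an arc has multiplicity $\mu_\lambda$, except that for $\lambda=(j_i,r_0)$ it has multiplicity $\mu$.
So the arcs leaving $y_i$ have $\ell+\kappa_{j_i}$ pages in total.
The system $X_t$ is the root together with $B$ copies of the branch that are disjoint outside the root.

\begin{lemma}\label{X is Ramsey}
If $F\subseteq X_t$ and $\Delta(F)\leq s$, then $X_t-E(F)$ contains $H$.
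\end{lemma}
\begin{proof}
Suppose not.
Say that a hub \emph{spoils} a page if they are adjacent in $F$.
Each hub spoils at most $s$ pages, so each triple loses at most $3s$.
The only hubs of the root that lie in arcs of a branch are the hubs $a_\lambda$ and the in-ports of the seeds.
By the choice of $B$, there is a branch in which they spoil nothing, and we work in that branch.

We show by induction on $i$ that some off-book $e$ of $y_i$ has at most $N_e-3s$ unspoiled pages.
For $i=t$ this is a contradiction, as the off-books of $y_t$ have $N_e+1$ pages.

Assume the statement for $y_1,\ldots,y_{i-1}$.
Both ports of each of these cells have all of their $F$-edges in one off-book.
So the on-books of these cells lose at most $2s\leq3s-1$ pages, and each of these cells still carries an on-cell.
The same is true of the seeds, and the anchor still carries a standard anchor.
Furthermore, the arcs leaving $y_1,\ldots,y_{i-1}$ lose no pages, and the arcs leaving $y_i$ can be spoiled only by its out-port.

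Map the anchor of $H$ by $\pi_{i-1}$, the roles by $f_{i-1}$, and $y$ to $y_i$.
By (\ref{run}) and the choice of the permutations, each premise arc goes to an arc of the root, or to an arc of multiplicity $\mu$ leaving one of $y_1,\ldots,y_{i-1}$.
In either case $\mu$ pages are unspoiled.
Each link arc has at least $\mu_\lambda-s$ unspoiled pages.
Since there is no copy of $H$, the cell $y_i$ carries no off-cell.
Its on-books keep at least $N_e-3s$ pages, so one of its off-books keeps at most $N_e-3s$.
\end{proof}

The \emph{nodes} of $X_t$ are its anchor and its cells.
Let $U$ be a nonempty set of nodes, and let $E$ be a set of arcs of $X_t$ whose hubs lie in nodes of $U$.
Write $\rho(U,E)$ for the potential of the system that they form.
A branch cell in $U$ is \emph{broken} if some arc leaving it is not in $E$.
Let $k$ be the number of broken cells, and let $w$ be the number of branches all of whose cells are unbroken members of $U$.

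For $i\geq2$, the arc leaving $y_i$ with label $x$ ends at $y_{i-1}$.
So if $y_i\in U$ is unbroken, then $y_{i-1}\in U$.
Hence the branch cells of $U$ split into \emph{intervals} of consecutive cells, in which every cell after the first is unbroken.
Exactly $k$ intervals begin with a broken cell.
Each of the others begins with an unbroken copy of $y_1$, so there are at most $B$ of them.

\begin{lemma}\label{X is sparse}
We have $\rho(U,E)\geq\max\{k,1\}-2\sigma w$.
\end{lemma}
\begin{proof}
Every node has potential at least $1$.
If $U$ does not contain the anchor, then $E$ is empty and we are done.
So suppose that it does.

If $U$ contains all of the seeds, then by (\ref{anchor potential}) the root contributes at least
$$W_1-3s(|\Lambda|+e_0)=BW+1.$$
The same bound holds if some seed is missing, because then an arc of the root is missing too, and $\mu>|V|\sigma$.

By Lemma \ref{rule lemma}(ii), an interval together with all arcs leaving its cells contributes at least $-W$, or at least $-W-2\sigma$ if it contains $y_t$.
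If its first cell is broken, then one of these arcs is absent, and the interval contributes at least $\mu-2\sigma-O(1)\geq1$.
The other intervals contribute at least $-BW-2\sigma w$ in total.
Adding these bounds gives $\rho(U,E)\geq k+1-2\sigma w$.
\end{proof}

A complete branch may make the potential negative.
In the random graph we make up for this by taking $t$ of order $\log n$ and gaining a constant factor at each step.

\begin{lemma}\label{X appears}
Let $t=\lceil\ln n\rceil$.
If $C$ is a large enough constant and $p=Cn^{-\theta}$, then $G(n,p)$ a.a.s.\ contains $X_t$.
\end{lemma}
\begin{proof}
In this proof, implied constants may depend on everything except $n$.

\textbf{Step 1: the nodes.}
The nodes of $X_t$ are of four kinds $Z$, and each has $1\leq\rho(Z)\leq T/5$.
Reserve $\lfloor n/8\rfloor$ vertices for each kind.
At edge probability $n^{-\theta}$, the expected number of copies of $Z$ on these vertices is $\Theta(n^{\rho(Z)/T})$.
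By Lemma \ref{subgraph lemma}, the union of two distinct copies that meet has potential less than $\rho(Z)$, so the expected number of such pairs is $o(n^{\rho(Z)/T})$.
The inequalities of Chebyshev and Markov now give a constant $\eta\in(0,1)$, independent of $C$, such that a.a.s.\ there are $n_Z=\lceil\eta n^{\rho(Z)/T}\rceil$ disjoint copies of $Z$.
By monotonicity this also holds at edge probability $p$.
Keep exactly $n_Z$ copies of each kind, each with a fixed isomorphism to $Z$.

\textbf{Step 2: the pages of the arcs.}
We have kept $O(n^{1/5})=o(1/p)$ hubs, and at least $n/2$ vertices have not been examined.
These vertices have independent neighborhoods among the kept hubs, and each such neighborhood equals a given triple with probability $(1-o(1))p^3$.
Sample a Poisson number of neighborhoods, with mean $n/3$.
This number is a.a.s.\ at most $n/2$, so it suffices to find the pages in the sample.
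The numbers of pages of the triples are now independent Poisson variables, each distributed as a variable $Q$ with mean $(1+o(1))C^3n^{-1/T}/3$.
Let $D=6/\eta$.
If $C$ is large enough, then
\begin{equation}\label{poisson}
\Pr(Q\geq h)\geq(Dn^{-1/T})^h\qquad\text{for }1\leq h\leq\mu+3s.
\end{equation}

\textbf{Step 3: the second moment.}
Consider the injections $\psi$ that send each node of $X_t$ to a kept copy of the same kind.
Call $\psi$ \emph{good} if the image of every arc has at least as many pages as its multiplicity.
All $\psi$ are good with the same probability.
Let $Y$ count the good ones.
It suffices to prove that $\mathbb{E}[Y^2]\leq(1+o(1))\mathbb{E}[Y]^2$.

Choose $\psi,\psi'$ independently and uniformly.
Let $U$ be the set of nodes $u$ for which $\psi(u)$ is in the image of $\psi'$, and let $\iota=(\psi')^{-1}\psi$ on $U$.
As $X_t$ has $O(\log n)$ nodes, a given partial map $\iota$ arises with probability at most $\prod_{u\in U}(2/\eta)n^{-\rho(u)/T}$.
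Let $E$ be the set of arcs that $\iota$ sends to arcs.
These correspond to the triples used by both $\psi$ and $\psi'$.

Compare the probability that both maps are good with the product of the two separate probabilities.
A common triple with required multiplicities $h$ and $h'$ multiplies the ratio by $1/\Pr(Q\geq\min\{h,h'\})\leq1/\Pr(Q\geq h)$.
So (\ref{poisson}) gives
\begin{equation}\label{second moment}
\frac{\mathbb{E}[Y^2]}{\mathbb{E}[Y]^2}\leq1+\sum_{\iota:\,U\neq\emptyset}(2/\eta)^{|U|}D^{-|E|}n^{-\rho(U,E)/T}.
\end{equation}

Define $k$ and $w$ as before.
Each unbroken branch cell of $U$ has its own arc in $E$, and there are at least $wt$ such cells.
Therefore
$$(2/\eta)^{|U|}D^{-|E|}\leq(2/\eta)^{k+|V|+1}3^{-wt}\leq(2/\eta)^{k+|V|+1}n^{-w}.$$
As $2\sigma\leq T$, Lemma \ref{X is sparse} bounds the term of $\iota$ in (\ref{second moment}) by
$$(2/\eta)^{k+|V|+1}n^{-\max\{k,1\}/T}.$$

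Finally we count the maps $\iota$ with a given $k$.
If $y_i$ is unbroken and $i\geq2$, then $\iota(y_{i-1})$ is the end of the unique arc with label $x$ leaving $\iota(y_i)$.
So $\iota$ is determined by its restriction to the root, the positions of its at most $k+B$ intervals, and the image of the last cell of each interval.
This leaves $(\log n)^{O(k+1)}$ choices.
The sum in (\ref{second moment}) is thus at most
$$\sum_{k\geq0}(\log n)^{O(k+1)}n^{-(k+1)/(2T)}=o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{def T}) and Lemma \ref{rule lemma}, we have $3T=a\alpha+b$ with $a,b$ rational and $a>0$.
Also $b>0$ when $T_0$ is large.
So $\theta=1/3+1/(3T)$ has the required form.
Every choice that we made is effective.
The stack machine and the rule are obtained from the program for $\alpha$ and its time bound.
The integers $\sigma$ and $T_0$ need only exceed bounds computable from these, with $T_0$ divisible by the denominators of the weights.

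A graph with maximum degree at most $s$ does not contain $S$.
So Theorem \ref{zero statement} proves the first case of (B), and it shows that no $(1/\theta,0)$-sparse graph is Ramsey for $(H,S)$.

Next, any $v(S)$ disjoint copies of $X_t$ form a Ramsey graph for $(H,S)$.
Indeed, if $G_1$ is $H$-free, then by Lemma \ref{X is Ramsey} the graph $G_2$ has a $K_{1,s+1}$ in each copy, and together these stars contain $S$.
To finish (B), split the vertices of $G(n,p)$ into $v(S)$ nearly equal parts, increase $C$, and apply Lemma \ref{X appears} in each part.

To finish (A), let $m>1/\theta$.
We show that $X_t$ is $(m,0)$-sparse for large $t$, which implies the same for disjoint unions of its copies.
Let $J$ be a subgraph with an edge, let $U$ be the set of nodes that it meets, and let $E$ be the set of all arcs within $U$.
Lemma \ref{subgraph lemma} gives $\rho(J)\geq\rho(U,E)$.
If $w=0$, then $\rho(J)\geq0$ by Lemma \ref{X is sparse}, and so $e(J)\leq v(J)/\theta$.
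Otherwise $v(J)\geq t$ and $\rho(J)\geq-2\sigma B$, so
$$\frac{e(J)}{v(J)}\leq\frac1\theta+\frac{6\sigma B}{(T+1)t},$$
which is at most $m$ when $t$ is large.
\end{proof}

\begin{thebibliography}{GNP{\etalchar{+}}17}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BHH23]{BHH}
C.~Bowtell, R.~Hancock, and J.~Hyde.
Proof of the Kohayakawa--Kreuter conjecture for the majority of cases.
arXiv:2307.16760, 2023.

\bibitem[CMSW25]{CMSW}
M.~Christoph, A.~Martinsson, R.~Steiner, and Y.~Wigderson.
Resolution of the Kohayakawa--Kreuter conjecture.
\emph{Proc. London Math. Soc.}, 130, 2025.

\bibitem[Con26]{Conlon}
D.~Conlon.
Combinatorial theorems relative to sparse sets.
arXiv:2608.01525, 2026.

\bibitem[FK00]{FK}
E.~Friedgut and M.~Krivelevich.
Sharp thresholds for certain Ramsey properties of random graphs.
\emph{Random Structures Algorithms}, 17, 2000.

\bibitem[GNP+17]{GNPSST}
L.~Gugelmann, R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, A.~Steger, and H.~Thomas.
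Symmetric and asymmetric Ramsey properties in random hypergraphs.
\emph{Forum Math. Sigma}, 5, 2017.

\bibitem[GP03]{GP}
G.~Gottlob and C.~Papadimitriou.
On the complexity of single-rule datalog queries.
\emph{Inform. and Comput.}, 183, 2003.

\bibitem[KK97]{KK}
Y.~Kohayakawa and B.~Kreuter.
Threshold functions for asymmetric Ramsey properties involving cycles.
\emph{Random Structures Algorithms}, 11, 1997.

\bibitem[KKM18]{KKM}
Y.~Kohayakawa, P.~B. Konstadinidis, and G.~O. Mota.
On an anti-Ramsey threshold for sparse graphs with one triangle.
\emph{J. Graph Theory}, 87, 2018.

\bibitem[KKPZ21]{KKPZ}
S.~Kikot, A.~Kurucz, V.~Podolskii, and M.~Zakharyaschev.
Deciding boundedness of monadic sirups.
In \emph{Proceedings of PODS}, 2021. arXiv:2108.00433.

\bibitem[KS23]{KS}
E.~Kuperwasser and W.~Samotij.
The list-Ramsey threshold for families of graphs.
arXiv:2305.19964, 2023.

\bibitem[KSS14]{KSS}
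Y.~Kohayakawa, M.~Schacht, and R.~Sp\"ohel.
Upper bounds on probability thresholds for asymmetric Ramsey properties.
\emph{Random Structures Algorithms}, 44, 2014.

\bibitem[KSW23]{KSW}
E.~Kuperwasser, W.~Samotij, and Y.~Wigderson.
On the Kohayakawa--Kreuter conjecture.
arXiv:2307.16611, 2023.

\bibitem[MNS20]{MNS}
F.~Mousset, R.~Nenadov, and W.~Samotij.
Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties.
\emph{Combin. Probab. Comput.}, 29, 2020.

\bibitem[MP11]{MP}
T.~M\"utze and U.~Peter.
On globally sparse Ramsey graphs.
arXiv:1108.1102, 2011.

\bibitem[RR95]{RR}
V.~R\"odl and A.~Ruci\'nski.
Threshold functions for Ramsey properties.
\emph{J. Amer. Math. Soc.}, 8:917--942, 1995.

\bibitem[She17]{Shelah}
S.~Shelah.
Failure of 0-1 law for sparse random graph in strong logics.
arXiv:1706.01226, 2017.

\bibitem[Spe01]{Spencer}
J.~Spencer.
\emph{The Strange Logic of Random Graphs}.
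Springer, 2001.

\bibitem[SS88]{SS}
S.~Shelah and J.~Spencer.
Zero-one laws for sparse random graphs.
\emph{J. Amer. Math. Soc.}, 1:97--115, 1988.

\bibitem[Yan26]{Yancey}
M.~P. Yancey.
Resolving the Kohayakawa--Kreuter Conjecture for Families.
arXiv preprint, March 2026.

\end{thebibliography}

\end{document}
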